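\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Commuting flows of curves in 3-manifolds]{Commuting Hamiltonian flows of curves in Riemannian 3-manifolds}
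\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a 3-dimensional space form the vortex filament flow is the first member of an infinite hierarchy of commuting Hamiltonian flows of curves. We show that such a hierarchy exists in a Riemannian 3-manifold if and only if the Ricci tensor is a conformal Killing tensor, and that this happens if and only if the vortex filament flow conserves total torsion. The condition holds in seven of the eight Thurston geometries, in the Berger spheres, and for some metrics on the 3-sphere with finite isometry group. The flows, explicit Hamiltonians and Lax pairs all come from one canonical family of connections on the ambient manifold. We also determine, in every 3-manifold, all local flows which commute with the vortex filament flow.
\end{abstract}

\maketitle

\section{Introduction}

Integrable equations for curves and surfaces are usually found in ambient spaces with many symmetries. The Lax pair is obtained by inserting a parameter into the Maurer--Cartan form of a moving frame, and this needs a large isometry group. The equations themselves often make sense in any Riemannian manifold, so one can ask how much of the symmetry is really necessary. This paper answers the question for the vortex filament flow
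\[
\dot\gamma=Y_1=\gamma'\times\gamma''
\]
of curves in an oriented Riemannian 3-manifold $N$, which is the Hamiltonian flow of the length $E_1$ for the Marsden--Weinstein form.

Chern, Kn\"oppel, Pedit and Pinkall \cite{CKPP} proved for curves with monodromy in $\R^3$ that $Y_1$ belongs to a sequence of commuting vector fields $Y_k$. They obtained the Hamiltonians $E_k$, which begin with length, total torsion and bending energy, by expanding a monodromy angle. Hierarchies in the other spaces of constant curvature are due to Yasui, Ogura and Sasaki \cite{YO,Sa,YS}. We know of no earlier example of non-constant curvature, and of no earlier converse.

We prove that the hierarchy exists exactly when the Ricci tensor and the scalar curvature $s$ of $N$ satisfy
\begin{equation}\label{eq:gray}
(\nabla_X\Ric)(X,X)=\tfrac25\,ds(X)\,|X|^2\qquad\text{for all }X\in TN\,.
\end{equation}
If \eqref{eq:gray} holds, the commutativity theorem of \cite{CKPP} and its formula for the Hamiltonians extend to $N$, for every monodromy. Moreover, modulo reparametrization every local flow commuting with $Y_1$ is a linear combination of the $Y_k$ and a Killing field. If \eqref{eq:gray} fails, only $Y_1$ and the Killing fields remain. The precise statements are Theorems~\ref{thm:symmetries} and~\ref{thm:main}.

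Section~\ref{sec:curves} fixes notation and shows that \eqref{eq:gray} implies conservation of total torsion. In Section~\ref{sec:connections} we look for a replacement of the connections $\nabla_X+\lambda X\times(-)$, which govern the Euclidean theory. Every 3-manifold carries a unique formal family $D=\nabla+A\times(-)$ with $A=\lambda\Id+O(\lambda^{-1})$ whose curvature $B$, viewed as an endomorphism, satisfies
\[
\lambda^4\,\partial_\lambda A=\cof B\,.
\]
The central observation is that this evolution propagates Killing's equation for $B$, and that \eqref{eq:gray} is the only obstruction at $\lambda=\infty$. The same evolution produces an $r$-matrix.

In Section~\ref{sec:hierarchy} we define the flows and their Hamiltonians from the holonomy of $D$ and prove that they commute. For instance, the bending energy has to be replaced by
\[
E_3=\tfrac12\int\big(|\gamma''|^2+\Ric(\gamma',\gamma')-\tfrac15 s\big)\,dx\,.
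\]
Section~\ref{sec:lax} shows that under \eqref{eq:gray} the series $A$ converges, so that each flow has a Lax pair with a complex spectral parameter. Section~\ref{sec:symmetries} contains the classification of symmetries and the converse. The examples in Section~\ref{sec:examples} show that $N$ need not have a single Killing field. Earlier work, and the origin of the methods we borrow, are discussed in the last section.

\section{Length and total torsion in a 3-manifold}\label{sec:curves}

Throughout, $N$ is a connected oriented Riemannian 3-manifold, not necessarily complete, with Levi-Civita connection $\nabla$ and cross product $\times$. Its curvature is
\[
R(X_1,X_2)=\Ein(X_1\times X_2)\times(-)\,,\qquad \Ein=\Ric-\tfrac s2\Id\,.
\]
We use the setting of \cite{CKPP}. For an orientation preserving isometry $h$ of $N$, let $\mM=\mM_h$ be the space of immersions $\gamma\colon\R\to N$ with $\gamma(y+1)=h(\gamma(y))$. Closed curves correspond to $h=\Id$. We write $dx$ for the arclength element, a prime for the covariant derivative by arclength, and $T=\gamma'$. Integrals are taken over one period. The Marsden--Weinstein form \cite{MW}
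\[
\sigma(\xi,\eta)=\int\det(T,\xi,\eta)\,dx
\]
is closed, and its kernel consists of the tangential fields. A vector field $Y$ on $\mM$ is a {\em symplectic gradient} of $E$ if $\sigma(Y,-)=dE$. If $\nabla_\xi$ denotes the covariant $t$-derivative along a variation with $\dot\gamma=\xi$, the Lie bracket on $\mM$ is $[\xi,\eta]_{\mM}=\nabla_\xi\eta-\nabla_\eta\xi$. Commutativity of flows always refers to this bracket.

The normal bundle of a curve has the complex structure $J=T\times(-)$ and the normal derivative $\partial u=(u')^\perp$. Put $\kappa=T'$ and $\kappa_j=\partial^j\kappa$. For $n\geq1$ the $n$-jet of a unit speed curve is the list $(\gamma,T,\kappa_0,\dots,\kappa_{n-2})$. A function or tensor along curves is {\em local of order at most $n$} if it is a smooth function of this jet. Any two jets lie on a common closed curve. Hence identities between local objects can be tested on closed curves, and a local function $f$ with $f'=0$ is a constant.

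\begin{Lem}\label{lem:frame}
Let $D$ be a metric connection on $TN$ with curvature $B(X_1\times X_2)\times(-)$, and let $(U,\nu_1,\nu_2)$ be an oriented orthonormal frame along a family of curves $\gamma(t,y)$. Then
\[
\partial_t(D_y\nu_1,\nu_2)-\partial_y(D_t\nu_1,\nu_2)=(B(\dot\gamma\times\gamma_y),U)-\det(U,D_tU,D_yU)\,.
\]
\end{Lem}
\begin{proof}
The left hand side is $([D_t,D_y]\nu_1,\nu_2)+(D_y\nu_1,D_t\nu_2)-(D_t\nu_1,D_y\nu_2)$. The first term gives the curvature. Only the $U$-components contribute to the other two, so that for example $(D_y\nu_1,D_t\nu_2)=(D_yU,\nu_1)(D_tU,\nu_2)$.
\end{proof}

The length $E_1$ has the symplectic gradient $Y_1=J\kappa$. The total torsion is $E_2=\int(\nu',J\nu)\,dx$, where $\nu$ is a unit normal field compatible with $h$. It is defined modulo $2\pi$. Lemma~\ref{lem:frame} with $D=\nabla$ and $U=T$ gives for normal variations $u$
\begin{equation}\label{eq:phi}
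dE_2(u)=\int\phi_u\,dx\,,\qquad \phi_u=\Ric(u\times T,T)-\det(T,\partial u,\kappa)\,.
\end{equation}
Here $\phi_uJ$ is the curvature of the normal bundle over the variation. Since $\phi_{Y_1}=\Ric(\kappa,T)+\frac12(|\kappa|^2)'$, the vortex filament flow changes total torsion at the rate
\begin{equation}\label{eq:F}
F:=dE_2(Y_1)=-\tfrac12\int(\nabla_T\Ric)(T,T)\,dx\,.
\end{equation}

\begin{Def}
$N$ is a {\em Gray manifold} if its Ricci tensor is conformal Killing, that is, if $(\nabla_X\Ric)(X,X)=\alpha(X)|X|^2$ for some $1$-form $\alpha$ and all $X\in TN$.
\end{Def}

Polarizing, taking a trace and using $2\operatorname{div}\Ric=ds$ gives $5\alpha=2\,ds$. The condition is therefore the same as \eqref{eq:gray}. It can also be written as
\[
((\nabla_XK)X,X)=0\,,\qquad K:=\Ric-\tfrac25s\Id\,.
\]
In a Gray manifold the integrand in \eqref{eq:F} is $\frac25s'$, so that $F=0$.

\section{A canonical family of connections}\label{sec:connections}

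By a {\em series} we mean a formal Laurent series in $\lambda^{-1}$ with smooth tensor coefficients and finitely many positive powers of $\lambda$. The symbol $O(\lambda^m)$ stands for a series without powers higher than $\lambda^m$. Indices refer to an oriented orthonormal frame $e_1,e_2,e_3$, and repeated indices are summed.

For a series $A$ of $TN$-valued $1$-forms put $(\cof A)_i=\frac12\eps_{ijk}A_j\times A_k$. The metric connection $D_X=\nabla_X+A(X)\times(-)$ has curvature $B(X_1\times X_2)\times(-)$, where
\begin{equation}\label{eq:B}
B_i=\Ein(e_i)+\eps_{ijk}\nabla_jA_k+(\cof A)_i\,.
\end{equation}
When $D$ is applied to $TN$-valued tensors such as $B$, it acts by $D$ on the values and by $\nabla$ on the indices. The Bianchi identity reads $D_iB_i=0$. The derivative of $\cof$ at the identity is the map
\begin{equation}\label{eq:ell}
\ell(P)_i=\eps_{ijk}\,e_j\times P_k\,,\qquad \ell(P)=(\Tr P)\Id-P^t\,,\qquad \ell^2(P)=P+(\Tr P)\Id\,.
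\end{equation}
In particular $\ell^2$ has the eigenvalues $1$ and $4$. We abbreviate $\Lambda=\lambda^4\partial_\lambda$ and $C=\cof B$.

\begin{Lem}\label{lem:A}
There is a unique series $A=\lambda\Id+\sum_{j\geq1}A^{(j)}\lambda^{-j}$ with
\begin{equation}\label{eq:evolution}
\Lambda A=\cof B\,.
\end{equation}
Its coefficients are universal polynomials in the curvature of $N$ and its covariant derivatives. We have
\begin{equation}\label{eq:first}
A^{(1)}=\tfrac12(\Ric-\tfrac15s\Id)\,,\qquad B=\lambda^2\Id+\tfrac12K+O(\lambda^{-1})\,.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{eq:B} we have $B=\lambda^2\Id+\sum_{j\geq0}B^{(j)}\lambda^{-j}$, and $B^{(j-1)}-\ell(A^{(j)})$ involves only $\Ein$ and the $A^{(i)}$ with $i<j$. The coefficients of $\lambda^4$ and $\lambda^3$ in \eqref{eq:evolution} agree. For $j\geq1$ the coefficient of $\lambda^{3-j}$ expresses $(j+\ell^2)A^{(j)}$ through earlier coefficients, and $j+\ell^2$ is invertible. For $j=1$ the equations are $B^{(0)}=\Ein+\ell(A^{(1)})$ and $A^{(1)}=-\ell(B^{(0)})$. Thus $2B^{(0)}+(\Tr B^{(0)})\Id=\Ein$, which gives \eqref{eq:first}.
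\end{proof}

From now on $A$, $B$, $C$, $D$ refer to this solution. They are invariant under orientation preserving isometries. In $\R^3$ we have $A=\lambda\Id$.

\subsection{Killing's equation for the curvature}

\begin{The}\label{thm:killing}
The equation $D_iB_j+D_jB_i=0$ holds if and only if $N$ is a Gray manifold.
\end{The}
\begin{proof}
Put $S_{ij}=\frac12(D_iB_j+D_jB_i)$, so that $S_{ii}=0$ and
\[
S(X,X)=(\nabla_XB)(X)+A(X)\times B(X)\,.
\]
From $A-\lambda\Id=O(\lambda^{-1})$ and \eqref{eq:first} we get
\begin{equation}\label{eq:Sstart}
S=O(\lambda)\,,\qquad (S(X,X),X)=\tfrac12((\nabla_XK)X,X)+O(\lambda^{-1})\,.
\end{equation}
So $S=0$ implies that $N$ is Gray.

For the converse we derive a linear evolution equation for $S$. By \eqref{eq:evolution} we have $[\Lambda,D_i]=C_i\times(-)$ and
\begin{equation}\label{eq:LB}
\Lambda B_j=\eps_{jkl}D_kC_l=D_k(B_j\times B_k)=D_kB_j\times B_k\,.
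\end{equation}
Hence
\begin{equation}\label{eq:LDB}
\Lambda D_iB_j=C_i\times B_j+D_iD_kB_j\times B_k+D_kB_j\times D_iB_k\,.
\end{equation}
We insert the Ricci identity
\begin{equation}\label{eq:ricci}
D_iD_kB_j=D_kD_iB_j+B(e_i\times e_k)\times B_j-B(R(e_i,e_k)e_j)
\end{equation}
and contract $i$ and $j$ with a unit vector $X$, which we may take to be $e_3$. The terms cubic in $B$ add up to
\[
(B_1\times B_2)\times B_3+(B_2\times B_3)\times B_1+(B_3\times B_1)\times B_2=0\,.
\]
The term $B(R(X,e_k)X)\times B_k$ vanishes because $R(X,-)X$ is a symmetric endomorphism. In the last term of \eqref{eq:LDB} we may add the first factor to the second. What remains is
\begin{equation}\label{eq:LS}
\Lambda S(X,X)=(D_kS)(X,X)\times B_k+2\,(D_kB)(X)\times S(X,e_k)\,.
\end{equation}

Suppose that $S=\lambda^mq+O(\lambda^{m-1})$ with $q\neq0$. Then $m\leq1$ by \eqref{eq:Sstart}. The coefficient of $\lambda^{m+3}$ in \eqref{eq:LS} is
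\[
m\,q(X,X)=(e_k\times q(X,X))\times e_k+2\,(e_k\times X)\times q(X,e_k)\,.
\]
With $q_{ijl}=(q(e_i,e_j),e_l)$ and $t_i=q_{ikk}$ this reads
\[
(m-2)\,q_{ijl}=t_i\delta_{jl}+t_j\delta_{il}-q_{ilj}-q_{jli}\,.
\]
Contracting $j$ with $l$ and using $q_{jji}=0$ gives $(m-5)t_i=0$, so $t=0$. Then
\[
(m-3)\,q_{ijl}=-(q_{ijl}+q_{ilj}+q_{jli})\,.
\]
The right hand side is totally symmetric and $m\neq3$. Thus $q$ is totally symmetric, and the equation becomes $mq=0$. So $m=0$, and \eqref{eq:Sstart} identifies the nonzero cubic form $(q(X,X),X)$ with $\frac12((\nabla_XK)X,X)$. Therefore $N$ is not Gray.
\end{proof}

In a Gray manifold we can thus write
\begin{equation}\label{eq:H}
D_iB_j=\eps_{ijk}H_k\,,\qquad H=\lambda^3\Id+O(\lambda)\,.
\end{equation}

\subsection{The $r$-matrix}
Let $\mu$ be a second parameter, and let a tilde indicate that $\lambda$ has been replaced by $\mu$. We now use series in $\lambda^{-1}$ whose coefficients are series in $\mu^{-1}$. The symbol $O(\lambda^m)$ refers to $\lambda$ only. On $TN\otimes TN$ we denote by $D$ the product of $D$ on the first factor and $\tilde D$ on the second. For a $1$-form $\omega$ with values in this bundle put $(\curl\omega)_i=\eps_{ijk}D_j\omega_k$. With $\ad b=b\times(-)$, every section $r$ satisfies
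\begin{equation}\label{eq:curlD}
(\curl Dr)_i=\bB_ir\,,\qquad \bB_i=\ad B_i\otimes1+1\otimes\ad\tilde B_i\,.
\end{equation}
Consider the $1$-form $\beta_i=\eps_{ijk}B_j\otimes\tilde B_k$. By the Bianchi identity
\begin{equation}\label{eq:curlbeta}
(\curl\beta)_k=D_lB_k\otimes\tilde B_l-B_l\otimes\tilde D_l\tilde B_k\,.
\end{equation}

\begin{Lem}\label{lem:r}
If $N$ is Gray, there is a series $r=\sum_{m\leq1}r_m\lambda^m$ of sections of $TN\otimes TN$ with $Dr=\beta$. It is invariant under orientation preserving isometries.
\end{Lem}
\begin{proof}
In this proof $\Lambda=\lambda^4\partial_\lambda+\mu^4\partial_\mu$. Define an operator on $1$-forms by
\[
(\mQ\omega)_i=\Lambda\omega_i-\eps_{ijk}\bB_j(\curl\omega)_k\,.
\]
We have $[\Lambda,D_i]=\ad C_i\otimes1+1\otimes\ad\tilde C_i=\eps_{ijk}\bB_j\bB_k$. Hence \eqref{eq:curlD} gives $\mQ Dr=D\Lambda r$ for every $r$. We claim that
\begin{equation}\label{eq:chi}
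\mQ\beta=D\chi\,,\qquad\chi=B_k\otimes\tilde C_k-C_k\otimes\tilde B_k\,.
\end{equation}
By \eqref{eq:LB}, the part of $\Lambda\beta_i$ quadratic in $B$ is $(D_kC_i-D_iC_k)\otimes\tilde B_k$. By \eqref{eq:curlbeta}, the part of $\eps_{ijk}\bB_j(\curl\beta)_k$ quadratic in $B$ is
\[
\eps_{ijk}\big((B_j\times D_lB_k)\otimes\tilde B_l-(B_j\times B_l)\otimes\tilde D_l\tilde B_k\big)
=D_lC_i\otimes\tilde B_l+C_k\otimes\tilde D_i\tilde B_k\,,
\]
where we used $B_j\times B_l=\eps_{jlm}C_m$ and $\tilde D_k\tilde B_k=0$. The difference of the two is $-D_i(C_k\otimes\tilde B_k)$. Exchanging the two factors together with the two parameters changes the sign of $\beta$. So the part quadratic in $\tilde B$ is $D_i(B_k\otimes\tilde C_k)$, and \eqref{eq:chi} follows.

Next we solve $\Lambda r=\chi$. In coefficients of powers of $\lambda$ this means
\begin{equation}\label{eq:rrec}
m\,r_m+\mu^4\partial_\mu r_{m+3}=\chi_{m+3}\,.
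\end{equation}
Since $\chi=-\lambda^4e_k\otimes\tilde B_k+O(\lambda^2)$, we get $r_1=-e_k\otimes\tilde B_k$, and the equation for $m=0$ holds for any $r_0$. We choose $r_0=-e_l\otimes\tilde H_l$. Then \eqref{eq:rrec} determines $r_m$ for $m<0$, and
\[
D_ir=-\lambda^2(e_i\times e_k)\otimes\tilde B_k-\lambda\big(e_k\otimes\tilde D_i\tilde B_k+(e_i\times e_l)\otimes\tilde H_l\big)+O(1)\,.
\]
The first term is $\beta_i+O(1)$ and the second vanishes by \eqref{eq:H}. Thus $\omega=Dr-\beta$ satisfies $\omega=O(1)$ and $\mQ\omega=0$. If $\omega$ had a nonzero leading term $\lambda^mP$, the coefficient of $\lambda^{m+3}$ in $\mQ\omega=0$ would give $mP=(\ell^2\otimes1)P$. By \eqref{eq:ell} this is impossible for $m\leq0$. Hence $\omega=0$.
\end{proof}

In $\R^3$ one finds $r=\frac{\lambda^2\mu^2}{\mu-\lambda}\,e_k\otimes e_k$, a multiple of the rational $r$-matrix of the loop algebra used in \cite{CKPP}.

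\section{Hierarchy of flows and Hamiltonians}\label{sec:hierarchy}

The flows and their Hamiltonians can be defined in every $N$. The Gray condition is needed for commutativity.

\begin{Lem}\label{lem:U}
There is a unique series $U=\sum_{k\geq0}U_k\lambda^{-k}$ of local vector fields with
\[
D_xU=U'+A(T)\times U=0\,,\qquad (U,U)=1\,,\qquad U_0=T\,.
\]
A series $v$ of vector fields along a curve with $D_xv=0$ and $(v,U)=0$ vanishes.
\end{Lem}
\begin{proof}
The normal part of $D_xU=0$ and the equation $(U,U)=1$ are together equivalent to
\begin{equation}\label{eq:rec}
U_{k+1}=T\times\Big(U_k'+\sum_{j=1}^kA^{(j)}(T)\times U_{k-j}\Big)-\frac12\sum_{j=1}^k(U_j,U_{k+1-j})\,T\,.
\end{equation}
For the solution of this recursion $D_xU=fT$ with a scalar series $f$. From $0=(D_xU,U)=f\cdot(T,U)$ we get $f=0$. Finally, the leading coefficient $v_m$ of $v$ satisfies $T\times v_m=0$ and $(T,v_m)=0$.
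\end{proof}

\begin{Def}
The local vector fields $Y_k$ are the coefficients of
\[
Y=\sum_{k\geq0}Y_k\lambda^{-k}=\lambda^{-2}B^tU\,.
\]
\end{Def}

They are invariant under orientation preserving isometries, so they are vector fields on every $\mM_h$. By \eqref{eq:first} and \eqref{eq:rec} we have $Y_0=T$, $Y_1=J\kappa$ and
\begin{equation}\label{eq:leading}
Y_k=J^k\kappa_{k-1}+\text{terms of order at most }k\,,\qquad k\geq1\,.
\end{equation}
In $\R^3$ we have $Y=U$, and \eqref{eq:rec} is the recursion used in \cite{CKPP}. The following formula then reduces to their expression for the monodromy angle.

\begin{The}\label{thm:hamiltonians}
In every $N$ and for every $h$, the field $Y_k$ is a symplectic gradient of the functional $E_k$ on $\mM_h$ defined by
\begin{equation}\label{eq:theta}
\sum_{k\geq0}E_k\lambda^{2-k}=E_2+\int\frac{\det(U,T,T')+(A(T),T+U)}{1+(T,U)}\,dx\,.
\end{equation}
\end{The}

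The integrand is $\lambda+O(\lambda^{-1})$, so $E_0=0$, and $E_1$, $E_2$ keep their meaning. The first members are listed in Table~\ref{tab:first}.

\begin{proof}
Choose a unit normal field $\nu_1$ compatible with $h$, put $\nu_2=J\nu_1$, and write $U=cT+p_1\nu_1+p_2\nu_2$. The series $1+c$ is invertible. With
\[
w=\frac{T+U}{1+c}\,,\qquad\hat\nu_a=\nu_a-p_aw\,,
\]
the frame $(U,\hat\nu_1,\hat\nu_2)$ is oriented and orthonormal. Put $\theta=\int(D_x\hat\nu_1,\hat\nu_2)\,dx$. The proof of Lemma~\ref{lem:frame} applies to series. Since $D_xU=0$, it gives
\[
\dot\theta=\int(B(\dot\gamma\times T),U)\,dx=\lambda^2\sigma(Y,\dot\gamma)\,.
\]
It remains to identify $\theta$ with the right hand side of \eqref{eq:theta}. Write $D_xT=k_1\nu_1+k_2\nu_2$ and $D_x\nu_1=-k_1T+\tau\nu_2$. Then $p_1'=\tau p_2-k_1c$ and $c'=k_1p_1+k_2p_2$, and we compute
\[
(D_x\nu_1,\hat\nu_2)=\tau+k_1p_2-\frac{\tau p_2^2}{1+c}\,,\quad
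(w,\hat\nu_2)=-\frac{p_2}{1+c}\,,\quad
(D_xw,\hat\nu_2)=\frac{k_2}{1+c}\,.
\]
Therefore
\[
(D_x\hat\nu_1,\hat\nu_2)=\tau+\frac{k_1p_2-k_2p_1}{1+c}=\tau+\frac{\det(U,T,D_xT)}{1+c}\,.
\]
Inserting $\tau=(\nu_1',\nu_2)+(A(T),T)$ and $D_xT=T'+A(T)\times T$ gives \eqref{eq:theta}.
\end{proof}

\begin{table}[ht]
\caption{The beginning of the hierarchy in a 3-manifold.}\label{tab:first}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
Hamiltonian & Symplectic gradient\\
\hline
$E_1=\int dx$ & $Y_1=T\times T'$\\
\hline
$E_2=\int(\nu',J\nu)\,dx$ & $Y_2=-T''+\Ric(T)$\\
 & $\qquad\ -\big(\tfrac32|T'|^2+\tfrac12\Ric(T,T)+\tfrac15s\big)T$\\
\hline
$E_3=\tfrac12\int\big(|T'|^2+\Ric(T,T)-\tfrac15s\big)dx$ & $Y_3=U_3+\tfrac12K(T\times T')$\\
\hline
\end{tabular}
\end{table}

\begin{The}\label{thm:commute}
Let $N$ be a Gray manifold. Then the flows $Y_k$ preserve the arclength element, and on every $\mM_h$
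\[
[Y_k,Y_l]_{\mM}=0\,,\qquad dE_k(Y_l)=0\,,\qquad k,l\geq0\,.
\]
\end{The}
\begin{proof}
Put $W=\lambda^2Y$, so that $W_k=(B_k,U)$ in the frame $e_k$. By Theorem~\ref{thm:killing} we have $(W',T)=((D_TB)(T),U)=0$, which is the first claim. Lemma~\ref{lem:r} gives
\[
(r,U\otimes\tilde U)'=(\beta(T),U\otimes\tilde U)=\det(T,W,\tilde W)\,.
\]
The function $(r,U\otimes\tilde U)$ is periodic. Hence $\sigma(W,\tilde W)=0$, that is, $dE_k(Y_l)=0$ for all $k,l$.

To compute the Lie brackets we need the evolution of $U$ under the flows. Differentiating $D_xU=0$ along a variation $\xi$ yields
\begin{equation}\label{eq:varU}
D_x(D_\xi U)=B(T\times\xi)\times U\,.
\end{equation}
Let $r\tilde U$ be the contraction of the second factor of $r$ with $\tilde U$, and $r^tU$ the contraction of the first factor with $U$. From $Dr=\beta$ we obtain
\begin{equation}\label{eq:rU}
D_x(r\tilde U)=-B(T\times\tilde W)\,,\qquad\tilde D_x(r^tU)=\tilde B(T\times W)\,.
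\end{equation}
By \eqref{eq:varU} and \eqref{eq:rU}, the series $D_{\tilde W}U+r\tilde U\times U$ is $D$-parallel along the curve. It is orthogonal to $U$, so it vanishes by the argument of Lemma~\ref{lem:U}. In the same way, each $\lambda$-coefficient of $\tilde D_W\tilde U-r^tU\times\tilde U$ is $\tilde D$-parallel and orthogonal to $\tilde U$. This proves the Lax equations
\[
D_{\tilde W}U=-r\tilde U\times U\,,\qquad\tilde D_W\tilde U=r^tU\times\tilde U\,.
\]
It follows that
\begin{align*}
(\nabla_{\tilde W}W,e_k)&=(D_lB_k,U)(\tilde B_l,\tilde U)-(B_k\times r\tilde U,U)\,,\\
(\nabla_W\tilde W,e_k)&=(B_l,U)(\tilde D_l\tilde B_k,\tilde U)+(\tilde B_k\times r^tU,\tilde U)\,.
\end{align*}
By \eqref{eq:curlbeta} the difference is $((\curl\beta)_k-\bB_kr,U\otimes\tilde U)$. This is zero by \eqref{eq:curlD}, and so $[\tilde W,W]_{\mM}=0$.
\end{proof}

\section{Lax pairs with spectral parameter}\label{sec:lax}

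So far $\lambda$ has been a formal variable. In a Gray manifold, \eqref{eq:evolution} reduces to an ordinary differential equation at each point, and this forces convergence.

\begin{The}\label{thm:lax}
Let $N$ be a Gray manifold and $\Omega\subset N$ open and relatively compact. There is $\lambda_0$ such that $A$ converges on $\Omega$, with all derivatives, for complex $|\lambda|>\lambda_0$. For each $k\geq1$ there is a local complex vector field $\rho_k$, holomorphic in $|\lambda|>\lambda_0$, such that
\[
[D_x,D_t-\ad\rho_k]=0
\]
along every solution $\gamma_t\in\mM_h$ of $\dot\gamma=Y_k$ contained in $\bigcup_{j\in\mathbb Z}h^j(\Omega)$. In particular, the $D$-parallel transport over one period, followed by $h^{-1}$, stays in a fixed conjugacy class of ${\bf SO}_3(\C)$. For the vortex filament flow $\rho_1=-B(T)$.
\end{The}
\begin{proof}
Since $D_iB_j$ is skew,
\[
2D_iD_jB_k=[D_i,D_j]B_k-[D_j,D_k]B_i+[D_k,D_i]B_j\,.
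\]
By \eqref{eq:ricci}, the second derivatives of $B$ are thus sums of terms of the types $B^2$ and $\Ein\cdot B$. Now \eqref{eq:evolution}, \eqref{eq:LB} and \eqref{eq:LDB} show that $\Lambda A$ is of type $B^2$, that $\Lambda B$ is of type $BH$, and that $\Lambda H$ is a sum of terms of the types $B^3$, $H^2$ and $\Ein\cdot B^2$. Put $z=\lambda^{-1}$. The power series $\Phi=(zA,z^2B,z^3H)$ therefore solves
\[
z\,\partial_z\Phi=f(\Phi,z^2\Ein)\,,\qquad\Phi(0)=(\Id,\Id,\Id)\,,
\]
where $f$ is a universal polynomial in components with respect to an orthonormal frame.

Let $L$ be the constant matrix $\partial_\Phi f(\Phi(0),0)$ and fix an integer $n>\|L\|$. Write $\Phi=\Phi_{\leq n}+z^nv$, where $\Phi_{\leq n}$ is the truncation at degree $n$ and $v=\sum_{j\geq1}v_jz^j$. Then
\[
z\,\partial_zv+(n-L)v=z\,g(z,v)
\]
for a polynomial $g$ whose coefficients are smooth functions of the frame, bounded over $\Omega$. Regard these coefficients as independent variables in a sufficiently large complex ball. Each $v_j$ is a polynomial in them. Let $G$ be a scalar polynomial with non-negative coefficients majorizing $g$ on this ball. Since $\|(j+n-L)^{-1}\|\leq1$, the series $v$ is majorized by the solution $u(z)$ of $u=zG(z,u)$, $u(0)=0$, which converges by the implicit function theorem. So $v$ is holomorphic jointly in small $z$ and in the coefficients of $g$. This proves convergence of $A$, $B$ and $H$ with all derivatives. By invariance the same $\lambda_0$ serves on each $h^j(\Omega)$.

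Let $\tilde\rho_k$ be the coefficient of $\lambda^{2-k}$ in $r^tU$. It is a finite sum of terms $r_m^tU_j$. By \eqref{eq:rrec}, each $r_m$ is built from finitely many $\mu$-derivatives of $\tilde B$, $\tilde C$, $\tilde H$, so it converges for $|\mu|>\lambda_0$. After renaming $\mu$ as $\lambda$, the second equation in \eqref{eq:rU} says $D_x\rho_k=B(T\times Y_k)$. This is the zero curvature equation. The resulting flat connection is compatible with $h$, so its holonomy changes by conjugation. Finally $\tilde\rho_1=r_1^tT=-\tilde B(T)$.
\end{proof}

\section{Symmetries of the vortex filament flow}\label{sec:symmetries}

In this section $N$ is again arbitrary, and integrals are taken over closed curves.

\begin{Def}
A {\em symmetry} is a local vector field $Z$ such that $[Y_1,Z]_{\mM}$ is tangential. Its {\em order} is the order of its normal part.
\end{Def}

We do not assume that $Z$ is Hamiltonian, polynomial, or invariant under isometries. A conserved functional $E$ with a local symplectic gradient $Y_E$ gives a symmetry, because Cartan's formula yields
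\begin{equation}\label{eq:noether}
\sigma([Y_1,Y_E]_{\mM},-)=d\big(dE(Y_1)\big)\,.
\end{equation}

For local $Z$ and $f$ we have $\nabla_{fT}Z=fZ'$ and $\nabla_ZT=(Z')^\perp$. Hence the tangential fields form an ideal in the Lie algebra of local vector fields, and it suffices to consider normal fields. For these put $\delta_uv=(\nabla_uv)^\perp$. This operator commutes with $J$. Under a normal variation $u$ the element $dx$ changes by $-(\kappa,u)\,dx$, which with \eqref{eq:phi} gives
\begin{equation}\label{eq:var}
\begin{gathered}
\nabla_uT=\partial u\,,\qquad\delta_u\kappa=\partial^2u+(\kappa,u)\kappa+R(u,T)T\,,\\
[\delta_u,\partial]=(\kappa,u)\partial+\phi_uJ\,.
\end{gathered}
\end{equation}
A local normal field $Z$ of order at most $n$ therefore has a linearization
\[
\delta_uZ=\mZ u=\sum_{j=0}^na_j\partial^ju
\]
with local coefficients. For $n\geq2$ the top coefficient $a_n$ is the derivative of $Z$ with respect to $\kappa_{n-2}$. For $n=1$ it is the covariant derivative of $T\mapsto Z(\gamma,T)$ on the unit sphere. The linearization of $Y_1$ is
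\[
\mL=J\partial^2+\mV\,,\qquad\mV u=J\big((\kappa,u)\kappa+R(u,T)T\big)\,.
\]

Write $\delta_1=\delta_{Y_1}$ and $\phi=\phi_{Y_1}$, so that $[\delta_1,\partial]=\phi J$. The normal field $Z$ is a symmetry if and only if $\delta_1Z=\mL Z$. In that case the Jacobi identity shows that $\delta_1-\mL$ and $\delta_Z-\mZ$ commute as operators on local normal fields. If $[Y_1,Z]_{\mM}=fT$, then $[\delta_1,\delta_Z]$ is $f\partial$ plus a curvature term of order zero. Using \eqref{eq:var} to compute $[\delta_Z,\mL]$, we arrive at
\begin{equation}\label{eq:formal}
[\mL,\mZ]=[\delta_1,\mZ]-2(\kappa,Z)J\partial^2+\text{an operator of order at most }1\,.
\end{equation}
We may compare coefficients here, since normal parts of vector fields on $N$ realize every jet of a normal field along a curve. For this we use
\[
[J\partial^2,a\,\partial^j]=[J,a]\,\partial^{j+2}+2Ja'\partial^{j+1}+Ja''\partial^j\,.
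\]
Each endomorphism $a$ of the normal bundle splits into a $J$-linear part $a^+$, which we identify with a complex number, and an antilinear part $a^-$. The commutator of a $J$-linear endomorphism with any endomorphism is antilinear.

\begin{Lem}\label{lem:top}
Let $Z$ be a normal symmetry of order at most $n$.
\begin{enumerate}
\item If $n=1$, then $Z$ is the normal part of a Killing field of $N$.
\item If $n\geq2$, then $a_n$ is a complex constant $c$.
\item If $n\geq3$ and $c\neq0$, then the functional \eqref{eq:F} satisfies $dF(Y_1)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
In all cases the coefficient of $\partial^{n+2}$ in \eqref{eq:formal} gives $[J,a_n]=0$.

For $n=1$ this says that $Z$ is a conformal vector field on each unit sphere. So $Z=V^\perp+V_1\times T$ for vector fields $V,V_1$ on $N$, and $a_1=-(V,T)+i(V_1,T)$. The $J$-linear part of the coefficient of $\partial^2$ is $a_1'=-(\kappa,Z)$. Its imaginary part shows that $(V_1,T)$ is constant, so $V_1=0$. Its real part then reads $(\nabla_TV,T)=0$.

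For $n\geq2$ the coefficient of $\partial^{n+1}$ is $[J,a_{n-1}]+2Ja_n'=0$. The first term is antilinear and the second is linear. So $a_n=c$ is constant and $a_{n-1}$ is $J$-linear.

For $n\geq3$ the $J$-linear part of the coefficient of $\partial^n$ gives $a_{n-1}'=0$, so $a_{n-1}$ is constant too. The $J$-linear part of the coefficient of $\partial^{n-1}$ is then
\[
(2ia_{n-2}^+-nc\mV^+)'=inc\,\phi-
\begin{cases}2i(\kappa,Z)&n=3\,,\\0&n>3\,.\end{cases}
\]
Integration gives $F=0$ for $n>3$, and $3cF=-2\,dE_1(Z)$ for $n=3$. The function $dE_1(Z)$ is annihilated by $Y_1$, because $Y_1$ and $[Y_1,Z]_{\mM}$ annihilate $E_1$.
\end{proof}

\begin{Lem}\label{lem:necessary}
If $dF(Y_1)=0$ on all closed curves, then $N$ is a Gray manifold.
\end{Lem}
\begin{proof}
We have $F=\int f(T)\,dx$, where $f(X)=-\frac12(\nabla_X\Ric)(X,X)/|X|^2$ is odd and homogeneous of degree one. Its fiberwise Hessian $\mathcal H(T)$ is symmetric, annihilates $T$, and is odd in $T$. By the Euler--Lagrange formula, $F$ has a normal symplectic gradient equal to $J\mathcal H(T)\kappa$ plus terms of order at most one. This is a symmetry by \eqref{eq:noether}. Lemma~\ref{lem:top}\,(ii) shows that $\mathcal H(T)$ acts on $T^\perp$ as a complex constant. The constant is real because $\mathcal H$ is symmetric, and then zero because $\mathcal H$ is odd. Thus $f$ is linear on each tangent space, which is the Gray condition.
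\end{proof}

By \eqref{eq:leading}, the flow $Y_{n-1}$ has top coefficient $i^{n-1}$. The nonlinearity of the vortex filament flow rules out all other phases.

\begin{Lem}\label{lem:phase}
In Lemma~\ref{lem:top}\,{\rm(ii)} we have $c\in i^{n-1}\R$.
\end{Lem}
\begin{proof}
We first show that $Z$ is a polynomial. Give $\kappa_j$ the weight $j+1$. Let $\mP_m$ denote the local objects which are polynomials of weight at most $m$ in the $\kappa_j$, with coefficients smooth in $(\gamma,T)$. By \eqref{eq:var}, $\partial$ maps $\mP_m$ to $\mP_{m+1}$ and $\delta_1$ maps $\mP_m$ to $\mP_{m+2}$. Also $\mV\in\mP_2$ and $\phi\in\mP_3$.

A local function $f$ with $f'\in\mP_{m+1}$, $m\geq0$, lies in $\mP_m$. Indeed, if $\kappa_l$ is the highest variable in $f$, then $\partial f/\partial\kappa_l=\partial f'/\partial\kappa_{l+1}\in\mP_{m-l-1}$. Hence $f-f|_{\kappa_l=0}\in\mP_m$, and we repeat the argument with $f|_{\kappa_l=0}$.

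We claim that
\begin{equation}\label{eq:weights}
a_j\in\mP_{n-j}\qquad\text{for }2\leq j\leq n\,.
\end{equation}
Assume this for all indices above $j$. The coefficient of $\partial^{j+2}$ in \eqref{eq:formal} shows $[J,a_j]\in\mP_{n-j}$, so $a_j^-\in\mP_{n-j}$. Since $j+1\geq3$, the $J$-linear part of the coefficient of $\partial^{j+1}$ shows $(a_j^+)'\in\mP_{n-j+1}$. So $a_j^+\in\mP_{n-j}$, which proves the claim.

By \eqref{eq:var}, the linearization of any normal field in $\mP_{n-1}$ satisfies \eqref{eq:weights}. Conversely, if a field of order $l\geq2$ satisfies \eqref{eq:weights}, it differs by an element of $\mP_{n-1}$ from its restriction to $\kappa_{l-2}=0$. This restriction has lower order and again satisfies \eqref{eq:weights}. By induction $Z\in\mP_{n-1}$.

Now fix $p\in N$. Let $Z_0$ be the part of $Z$ of weight exactly $n-1$, with coefficients frozen at $\gamma=p$. We regard it as a translation invariant local normal field for curves in the Euclidean space $T_pN$. In the equation $\delta_1Z=\mL Z$, the curvature of $N$ and the horizontal derivatives of the coefficients contribute only to weights at most $n$. The part of weight $n+1$ therefore says that $Z_0$ is a Euclidean symmetry. It equals $c\,\kappa_{n-2}$ plus terms at least quadratic in the $\kappa_j$. Averaging over ${\bf SO}_3$ preserves both properties, so we may assume that $Z_0$ is invariant under Euclidean motions.

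Evaluate $Z_0$ on the helix with $|\kappa|=\varepsilon$ and $\partial\kappa=J\kappa$. By invariance $Z_0=\zeta\kappa$ with a complex constant $\zeta=c\,i^{n-2}+O(\varepsilon)$. The flow $Y_1$ moves the helix rigidly. Hence
\[
\delta_1Z_0=\zeta\,\delta_1\kappa=\zeta J\partial^2\kappa\,,\qquad
\mL Z_0=\zeta J\partial^2\kappa+\varepsilon^2\operatorname{Re}(\zeta)J\kappa\,.
\]
So $\operatorname{Re}\zeta=0$, and the claim follows as $\varepsilon\to0$.
\end{proof}

\begin{The}\label{thm:symmetries}
Modulo tangential fields, the symmetries of the vortex filament flow in a Gray manifold are the fields
\[
V\circ\gamma+c_1Y_1+\dots+c_mY_m\,,
\]
where $V$ is a Killing field, $m\geq1$ and $c_k\in\R$. In any other $N$ they are the fields $V\circ\gamma+c_1Y_1$.
\end{The}
\begin{proof}
These fields are symmetries, by Theorem~\ref{thm:commute} and the invariance of $Y_1$ under local isometries. Conversely, let $Z$ be a symmetry of order exactly $n\geq2$, so that $c\neq0$. If $n\geq3$, then $N$ is Gray by Lemmas~\ref{lem:top} and~\ref{lem:necessary}. So in any case $Y_{n-1}$ is a symmetry. By Lemma~\ref{lem:phase} and \eqref{eq:leading}, subtracting a real multiple of $Y_{n-1}$ lowers the order of $Z$. After finitely many steps Lemma~\ref{lem:top}\,(i) applies.
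\end{proof}

In $\R^3$ the Killing fields are spanned by the symplectic gradients of the area and volume functionals of \cite{CKPP}, taken with respect to all axes. Theorem~\ref{thm:symmetries} shows that no local flow is missing from their list. We can now collect our results.

\begin{The}\label{thm:main}
For a connected oriented Riemannian 3-manifold $N$, each of the following properties implies the others:
\begin{enumerate}
\item The Ricci tensor of $N$ satisfies \eqref{eq:gray}.
\item The vortex filament flow conserves total torsion, that is, $dE_2(Y_1)=0$ on closed curves.
\item The vortex filament flow has a symmetry which, modulo tangential fields, is not the sum of a Killing field and a constant multiple of $Y_1$.
\item For every monodromy, the Hamiltonian vector fields $Y_k$, $k\geq0$, commute with each other and conserve all the $E_l$.
\end{enumerate}
\end{The}
\begin{proof}
Theorem~\ref{thm:commute} shows that (i) implies (iv). Property (iv) contains (ii), and it gives (iii) with the symmetry $Y_2$. Lemma~\ref{lem:necessary} shows that (ii) implies (i), and Theorem~\ref{thm:symmetries} shows that (iii) implies (i).
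\end{proof}

\section{Examples of non-constant curvature}\label{sec:examples}

We do not classify the 3-dimensional Gray manifolds, but examples are easy to give. By definition, $N$ is Gray if there is a function $f$ on $N$ such that $\Ric(T,T)-f$ is constant along every unit speed geodesic.

\subsection{Homogeneous geometries}
The spaces $S^2\times\R$, $H^2\times\R$, $\mathrm{Nil}$, $\widetilde{\bf SL}_2(\R)$ and the Berger spheres carry a unit Killing field $V$ with $\Ric(T,T)=c_1+c_2(V,T)^2$ for constants $c_1,c_2$. Since $(V,T)$ is constant along geodesics, they are Gray. In $S^2\times\R$ one can check Killing's equation by hand. For $A=\operatorname{diag}(a,a,b)$, with the last entry in the $\R$-direction, \eqref{eq:B} gives $B=\operatorname{diag}(ab,ab,a^2-1)$. On the conic $a^2-b^2=1$ we have $B=bA$, and so $S=0$.

The remaining Thurston geometry, $\mathrm{Sol}$, has the metric $e^{2z}du^2+e^{-2z}dv^2+dz^2$ and $\Ric=-2\,dz^2$. Its scalar curvature is constant, but $(z')^2$ is not constant along all geodesics. So $\mathrm{Sol}$ is not Gray and has no hierarchy.

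\subsection{Spheres without Killing fields}
For $q_1,\dots,q_4>0$ consider on the unit sphere $S^3\subset\R^4$ the metric
\[
\frac{|dp|^2}{q(p)}\,,\qquad q(p)=q_1p_1^2+\dots+q_4p_4^2\,.
\]
It is induced by the embedding $X=(p,1)/\sqrt{q(p)}$ into Minkowski space $\R^{4,1}$. With $Q=\operatorname{diag}(q_1,\dots,q_4,0)$ we have $\langle X,X\rangle=0$ and $\langle QX,X\rangle=1$, so $X$ and $QX$ span the normal space. Put $w=\langle QX,QX\rangle$. A unit speed geodesic has the acceleration
\[
\big(w-\langle QT,T\rangle\big)X-QX
\]
in $\R^{4,1}$, and consequently $\langle QT,T\rangle+w$ is constant along it. By the Gau{\ss} equation, the plane spanned by orthonormal vectors $T_1,T_2$ has curvature $\langle QT_1,T_1\rangle+\langle QT_2,T_2\rangle-w$. Hence $\Ric(T,T)-\langle QT,T\rangle$ is a function on $S^3$, and the metric is Gray.

An isometry is a conformal map of $S^3$, so it comes from a Lorentz transformation $g$. This $g$ preserves $\langle QX,X\rangle$ on the light cone. Thus $g^{-1}Qg-Q$ is a multiple of the identity, and it is zero because it is trace free. If the $q_i$ are distinct, $g$ is diagonal and the isometry group is finite.

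\section{History of the filament hierarchy in curved spaces}\label{sec:history}

The vortex filament flow goes back to Da Rios \cite{DR}. Hasimoto \cite{Ha} transformed it into the nonlinear Schr\"odinger equation, Marsden and Weinstein \cite{MW} gave its Hamiltonian form, and Langer and Perline \cite{LP} constructed the hierarchy in $\R^3$. Brylinski \cite{Br} developed the symplectic geometry of curves in a general 3-manifold. Yasui and Ogura \cite{YO} computed the evolution of curvature and torsion in an arbitrary 3-manifold, including the Ricci terms, and obtained integrals in involution for constant curvature. That case was developed further in \cite{Sa,YS,Mo}. Another line of generalization replaces $\R^3$ by a Lie algebra of higher dimension, see \cite{DDZ} for recent work.

From \cite{CKPP} we have taken the space of curves with monodromy, the use of a parallel unit vector field as a generating series, and the idea of computing the Hamiltonians from a holonomy angle.

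Condition \eqref{eq:gray} defines one of the classes of Einstein-like metrics introduced by Gray \cite{Gr}, and we follow Jelonek \cite{Je} in using his name. Equation \eqref{eq:evolution} also has an earlier life. It implies that the curvature components of $D$, viewed as a connection in the four variables $(\lambda,p)$, have wedge products proportional to $\delta^{ab}$. This is the description of anti-self-dual Einstein metrics by connections found in \cite{CJD,Fi}. Such metrics with prescribed conformal infinity were constructed by LeBrun \cite{Le}, and expansions of connections at conformal infinity are studied in \cite{FHKS}. Our proofs do not use these results.

Comparing coefficients in \eqref{eq:formal} to extract a conserved density is the method of formal symmetries of Mikhailov, Shabat and Yamilov \cite{MSY}. The implication from (iii) to (iv) in Theorem~\ref{thm:main} is an instance of the principle that one higher symmetry implies infinitely many, which Sanders and Wang \cite{SW} proved for a class of homogeneous scalar equations.

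\end{document}
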